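\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The differential invariants of the Kerr metric to all orders: Normal form, horizon detection and cost of evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scalar polynomial curvature invariants of the Kerr metric, with any number of derivatives, reduce to a single elementary normal form. Conversely, every function of that form which contains a certain fixed factor is an invariant. There are therefore $\frac56n^3+O(n^2)$ linearly independent invariants of dimension $({\rm length})^{-2n}$. We find a horizon detector of the lowest possible $n$, and another which vanishes nowhere except on the horizons. The latter meets a challenge of Page and Shoom for the Kerr family. For any fixed rational metric the square of the $k$th derivative of the Riemann tensor can be computed in time polynomial in $k$, whereas general contractions are \#P-hard already for the Schwarzschild metric.
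\end{abstract}

\section*{Introduction}

The interfaces GRLite and GRTensorJ \cite{source} reduce a chosen curvature scalar to elementary functions. Their authors illustrate this with $R_{abcd;e}R^{abcd;e}$ for the Kerr metric, an invariant studied in \cite{kla}. Further invariants of low order have since been evaluated for Kerr and its relatives \cite{lake,al,kraniotis}, and the invariants of a general metric have been enumerated \cite{invar}. We know of no description of the functions which arise as Kerr invariants when the number of derivatives is unrestricted. Here we determine them up to a fixed factor.

A principal use of these scalars is to locate the horizon. The polynomial detector of Abdelqader and Lake \cite{al}, explained and generalized by Page and Shoom \cite{ps}, has degree eight in the curvature. The discriminant of \cite{coley} has degree 24. Both also vanish on the rotation axis. Page and Shoom asked for a polynomial invariant that vanishes only on the horizon, and asked whether derivatives of the curvature are needed to detect it. Later detectors use Cartan scalars in a preferred frame \cite{cartan}, or invariants of a chosen hypersurface \cite{tt}. We answer both questions for the Kerr family, and lower the degree of the simplest polynomial detector from eight to four. No result below relies on a machine calculation.

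\section{Description}

We use signature $(-+++)$ and Boyer--Lindquist coordinates, with
\[
y=a\cos\theta,\qquad \Sigma=r^2+y^2,\qquad \Delta=r^2-2Mr+a^2 .
\]
An \emph{invariant} is a linear combination of complete contractions of products of the Riemann tensor, its covariant derivatives, the metric and the volume form. The coefficients are complex numbers independent of $M$ and $a$. The real and imaginary parts of an invariant are again invariants. Two invariants are identified if they give the same function of $(M,a,r,\theta)$.

A contraction with $d$ curvature factors and $2e$ derivatives has \emph{weight} $n=d+e$, and so has dimension $({\rm length})^{-2n}$. The invariants form a graded algebra ${\cal I}=\bigoplus{\cal I}_n$.

\subsection{Normal form}

Let ${\cal R}_n$ be the space of functions
\begin{equation}\label{normal}
\sum_{j,m\ge0,\ j+m\le n}\frac{M^j\,(a\sin\theta)^{2m}\,f_{jm}(r,y)}{\Sigma^{2n+j}},
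\end{equation}
where $f_{jm}$ is a homogeneous polynomial of degree $2n+j-2m$. The function determines the $f_{jm}$. Hence ${\cal R}_n$ has dimension
\[
\delta(n)=\tfrac16(n+1)(n+2)(5n+3).
\]

\begin{theorem}\label{t1}
(a) Every invariant of weight $n$ has the form (\ref{normal}).

(b) A function of the form (\ref{normal}) is an invariant if $f_{jm}=0$ for $j\le12$ and $\Sigma^{18}$ divides every $f_{jm}$.

(c) For $n\ge13$ we have $\delta(n-13)\le\dim{\cal I}_n\le\delta(n)$. In particular $\dim{\cal I}_n=\frac56n^3+O(n^2)$.

(d) The algebra ${\cal I}$ is not finitely generated.
\end{theorem}

The numbers 12 and 18 do not depend on $n$. Part (d) says that no finite list of stored invariants yields all the others as polynomials.

\subsection{Horizon invariants}

We say that an invariant \emph{vanishes on the horizon} if it vanishes at $r=M+\sqrt{M^2-a^2}$ for all $\theta$ and all $0<a<M$. Split the Riemann tensor into its self-dual and anti-self-dual parts, $R_{abcd}=W_{abcd}+\bar W_{abcd}$. Put $S_{ef}=R_{abcd;e}R^{abcd}{}_{;f}$ and
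\[
I=\tfrac1{24}W_{abcd}W^{abcd},\quad
J=\tfrac1{48}W_{ab}{}^{cd}W_{cd}{}^{ef}W_{ef}{}^{ab},\quad
D=\tfrac1{360}W_{abcd;e}W^{abcd;e}.
\]

\begin{theorem}\label{t2}
(a) The following invariant of weight 6 vanishes on the horizon:
\begin{equation}\label{quartic}
S_{ef}S^{ef}-\frac{11}{25}\left(R_{abcd;e}R^{abcd;e}\right)^2
=165888\,\frac{M^4a^2\sin^2\theta\;\Delta}{\Sigma^{10}} .
\end{equation}

(b) No nonzero invariant of weight less than 6 vanishes on the horizon.

(c) The invariant
\begin{equation}\label{exact}
I^4\bar D^3+\frac{(\nabla I\cdot\nabla\bar I)^2\,(\nabla J\cdot\nabla\bar J)}{18^4}
=\frac{2M^{14}\,\Delta\,(\Delta^2+3a^4\sin^4\theta)}{\Sigma^{27}}
\end{equation}
involves no derivative of the curvature beyond the first. For $M\neq0$ and every $a$ it has the sign of $\Delta$, and so it vanishes exactly where $\Delta=0$.

(d) No nonzero invariant built from the undifferentiated curvature vanishes on the horizon.
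\end{theorem}

For comparison, the detector of \cite{al,ps} has weight 10. The tensor $S_{ef}$ is the one whose discriminant is used in \cite{coley}. If derivatives beyond the first are allowed, Theorem \ref{t1}(b) shows that $M^{14}\Delta/\Sigma^{23}$ is itself an invariant.

\subsection{Cost of evaluation}

The example of \cite{source} is the case $k=1$ of
\[
K_k=R_{abcd;e_1\dots e_k}R^{abcd;e_1\dots e_k}.
\]
Summation over components involves a number of terms exponential in $k$.

\begin{theorem}\label{t3}
(a) Fix a metric whose components are rational functions, over $\mathbb Q$, of the coordinates and finitely many parameters. Then $K_k$ can be computed as a rational function in a number of bit operations polynomial in $k$.

(b) Evaluating a given complete contraction of undifferentiated Riemann tensors for the Schwarzschild metric is \#P-hard under Turing reductions.
\end{theorem}

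Part (a) applies to Kerr with $y$ as a coordinate. It is an asymptotic statement, and we make no claim about running times for small $k$.

\section{Internal design of the proofs}

We first express all derivatives of the Kerr curvature through one vector and one bivector. This gives the normal form. We then construct enough invariants to prove the converse, and finally treat the horizon and the cost.

\subsection{A closed system}

It suffices to work where $\Delta>0$, since the final identities are rational. Put $\alpha=\sqrt{\Delta/\Sigma}$ and $\beta=-a\sin\theta/\sqrt\Sigma$, and take the orthonormal coframe
\[
e^0=\alpha(dt-a\sin^2\theta\,d\phi),\quad e^1=\frac{dr}{\alpha},\quad e^2=\sqrt\Sigma\,d\theta,\quad
e^3=\frac{\sin\theta}{\sqrt\Sigma}\big((r^2+a^2)d\phi-a\,dt\big).
\]
Define
\[
\xi=\partial_t=\alpha e_0+\beta e_3,\qquad F=e^0\wedge e^1-i\,e^2\wedge e^3,
\]
\[
\zeta=r+iy,\qquad u=1/\zeta,\qquad v=1/\bar\zeta,\qquad A=Mu^3 .
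\]
Choose the orientation so that $F$ is self-dual, and denote self-dual parts by a superscript $+$. For bivectors put $\langle B,C\rangle=-\frac14B_{ab}C^{ab}$, so that $\langle F,F\rangle=1$. Let $G=\sum F_i\otimes F_i$, summed over an orthonormal basis of self-dual bivectors. The tensor $G$ is built from the metric and the volume form. The following facts are standard \cite{hidden}:
\begin{gather}
\nabla_z(\zeta F)=2(z\wedge\xi)^+\quad\mbox{for every vector }z,\label{cky}\\
\nabla_a\xi_b=\tfrac M2(u^2F+v^2\bar F)_{ab},\label{kill}\\
W=-\tfrac32A\,(F\otimes F-\tfrac13G).\label{weyl}
\end{gather}
Equation (\ref{cky}) gives
\begin{equation}\label{first}
\zeta_b:=\nabla_b\zeta=\xi^aF_{ab},\qquad
\nabla_zF=u\big(2(z\wedge\xi)^+-z^b\zeta_b\,F\big).
\end{equation}
Since $d\zeta=\alpha e^1+i\beta e^2$, the two basic scalars are
\begin{equation}\label{NP}
\begin{split}
N&=\zeta_b\zeta^b=-\xi_b\xi^b=\frac{\Delta-a^2\sin^2\theta}{\Sigma}=1-M(u+v),\\
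P&=\zeta_b\bar\zeta^b=\frac{\Delta+a^2\sin^2\theta}{\Sigma}.
\end{split}
\end{equation}
We abbreviate $X=Nu^2$, $Z=Puv$ and $w=v/u$.

Two symmetric tensors will be needed. The first is
\[
H_{ef}=\langle\nabla_e(\zeta F),\nabla_f(\zeta F)\rangle=Ng_{ef}+\xi_e\xi_f .
\]
It satisfies $H^2=NH$ and ${\rm tr}\,H=3N$, and it acts as $N$ on $\zeta_e$ and $\bar\zeta_e$. The second is $L_{ef}=\bar F_{ea}F^a{}_f$, which acts as $+1$ on the $01$-plane and as $-1$ on the $23$-plane. Thus
\[
L^{ef}L_{ef}=4,\qquad L^{ef}\zeta_e\zeta_f=P,\qquad L^{ef}H_{ef}=-P .
\]
Differentiate $\nabla_f(\zeta^2)=2\xi^a\zeta F_{af}$ and use $F_{ea}F^a{}_f=g_{ef}$. This gives
\begin{equation}\label{hess}
\nabla_e\nabla_f(\zeta^2)=2H_{ef}+Mu\,g_{ef}+M\zeta v^2L_{ef}.
\end{equation}

By (\ref{weyl}), $W$ acts on self-dual bivectors, through $\langle\ ,\ \rangle$, with eigenvalues $-A$, $A/2$, $A/2$. Taking traces of powers shows that $A^d\in{\cal I}$ for all $d\ge2$, and that $I=A^2$ and $J=A^3$. The tensor $F\otimes F-\frac13G$ has square $\frac23$ in this inner product, and $\langle\nabla_eF,\nabla_fF\rangle=u^2(H_{ef}-\zeta_e\zeta_f)$. Therefore
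\begin{equation}\label{t}
T_{ef}:=\tfrac1{72}W_{abcd;e}W^{abcd}{}_{;f}=A^2u^2(2\zeta_e\zeta_f+H_{ef}).
\end{equation}
Its trace is $5A^2X$, so $D=A^2X$. In particular $K_1=360M^2N(u^8+v^8)$, which is the example of \cite{source}.

\subsection{From invariants to functions}

A \emph{monomial} of weight $j+l+m$ is a function
\begin{equation}\label{mono}
M^jN^lZ^mu^pv^q=A^jX^lZ^mw^q,\qquad p+q=3j+2l,
\end{equation}
with all five exponents nonnegative. By (\ref{NP}) we have $u^2=X+A(1+w)$. Hence the four independent quantities $u,v,M,P$ are algebraic over $A,X,Z,w$. The latter are thus algebraically independent, and the monomials are linearly independent.

Substitute $N=1-M(u+v)$ and $Z=uvN+2a^2\sin^2\theta/\Sigma^2$ in (\ref{mono}), and use $u^pv^q=\bar\zeta^p\zeta^q/\Sigma^{p+q}$. This shows that each monomial of weight $n$ lies in ${\cal R}_n$. There are $\sum_{j+l+m=n}(3j+2l+1)=\delta(n)$ of them, so they form a basis, and ${\cal R}=\bigoplus{\cal R}_n$ is an algebra.

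The monomials with $j\ge13$ and $p,q\ge18$ span an ideal ${\cal A}$ of ${\cal R}$. The substitution above lowers no exponent of $M$, $u$ or $v$. The same comparison of dimensions therefore shows that ${\cal A}_n$ is exactly the space described in Theorem \ref{t1}(b).

A \emph{term} of type $(s,\bar s,k,h,\bar h)$ is a tensor
\[
(Mu)^s(Mv)^{\bar s}\;\Lambda\big(\xi^{\otimes k}\otimes(uF)^{\otimes h}\otimes(v\bar F)^{\otimes\bar h}\big),
\qquad h+\bar h=2(s+\bar s)+k .
\]
Here the five entries are nonnegative integers, and $\Lambda$ is a linear map built from the metric and the volume form. The weight of the term is $s+\bar s+k/2$.

After inserting $\langle F,F\rangle=1$ where necessary, (\ref{weyl}) says that $W$ has type $(1,0,0,2,0)$. Likewise (\ref{kill}) and (\ref{first}) say that the derivative of a term is a sum of terms, with the changes of type shown below. Each change raises the weight by $\frac12$.

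\begin{center}
\begin{tabular}{|c|c|}
\hline
Factor differentiated & Change of $(s,\bar s,k,h,\bar h)$\\
\hline\hline
$u$ or $F$ & $(0,0,1,1,0)$\\
\hline
$v$ or $\bar F$ & $(0,0,1,0,1)$\\
\hline
$\xi$ & $(1,0,-1,1,0)$ or $(0,1,-1,0,1)$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{l1}
A scalar term vanishes if $k$ is odd. If $k=2e$ it equals
\begin{equation}\label{scalar}
M^{s+\bar s}\,u^{s+h}\,v^{\bar s+\bar h}\sum_m\gamma_mN^{e-m}P^m
\end{equation}
with constant $\gamma_m$. The sum runs over $0\le m\le\min(e,h,\bar h)$ with $m\equiv h\equiv\bar h\pmod2$.
\end{lemma}

\noindent\emph{Proof.} Regard $\xi$, $F$ and $\bar F$ as independent complex variables. Then $\Lambda(\xi^{\otimes k}\otimes F^{\otimes h}\otimes\bar F^{\otimes\bar h})$ is an $SO(4,\mathbb C)$-invariant polynomial. The group contains $-1$, which disposes of odd $k$.

The group is transitive on the vectors $\xi$ with $N=1$, with stabilizer $SO(3,\mathbb C)$. For such $\xi$, the maps $F\mapsto x_b=\xi^aF_{ab}$ and $\bar F\mapsto\bar x_b=\xi^a\bar F_{ab}$ are equivariant isomorphisms onto $\xi^\perp$. The $SO(3)$-invariants of two vectors are polynomials in their scalar products \cite{weylbook}. For our normalized bivectors $x\cdot x=\bar x\cdot\bar x=1$ and $x\cdot\bar x=P$. As the degrees in $x$ and $\bar x$ are $h$ and $\bar h$, we obtain $\sum\gamma_mP^m$ with $m\le h,\bar h$ and with the stated parity.

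Homogeneity in $\xi$ restores the factors $N^{e-m}$. The result is polynomial in $\xi$, and $P$ does not vanish identically on the cone $N=0$. Hence $m\le e$. \hfill$\square$

\medskip
The summands of (\ref{scalar}) are monomials, with $p=s+h-m\ge0$ and $q=\bar s+\bar h-m\ge0$. Every invariant of weight $n$ is a sum of scalar terms of weight $n$. This proves Theorem \ref{t1}(a).

\subsection{From functions to invariants}

The converse rests on two constructions. The first produces one monomial whose exponents are not multiples of three. The second produces arbitrary powers of $X$, $\bar X$ and $Z$ with no increase in the leading power of $M$.

\begin{lemma}\label{l2}
The function $\Theta=M^6u^{14}v^4$ is an invariant.
\end{lemma}

\noindent\emph{Proof.} Apply (\ref{hess}) to $I=M^2(\zeta^2)^{-3}$. With $B=Muv^2$ this gives
\[
I_{;ef}=A^2\big(48u^2\zeta_e\zeta_f-6u^2H_{ef}-3Ag_{ef}-3BL_{ef}\big).
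\]
By (\ref{t}), the following tensor is polynomial in the curvature and its derivatives:
\[
U_{ef}=\tfrac13I_{;ef}+2T_{ef}+Jg_{ef}=A^2\big(20u^2\zeta_e\zeta_f-BL_{ef}\big).
\]
Its contractions are
\[
T^{ef}U_{ef}=A^4(60X^2-Bu^2P),\qquad U^{ef}U_{ef}=A^4(400X^2-40Bu^2P+4B^2).
\]
Hence $U^{ef}U_{ef}-40\,T^{ef}U_{ef}+2000D^2=4A^4B^2=4\Theta$. \hfill$\square$

\medskip
Call one monomial \emph{later} than another of the same weight if it has larger $j$, or the same $j$ and smaller $m$.

\begin{lemma}\label{l3}
Let $d_1,d_2\ge2$ and $l_1,l_2,m\ge0$. The invariant
\[
E=(\Box^{l_1}A^{d_1})_{;e_1\dots e_m}\,(\Box^{l_2}\bar A^{d_2})^{;e_1\dots e_m}
\]
lies in $A^{d_1}\bar A^{d_2}{\cal R}$. It is a nonzero multiple of $A^{d_1}\bar A^{d_2}X^{l_1}\bar X^{l_2}Z^m$ plus later monomials.
\end{lemma}

\noindent\emph{Proof.} We have $\nabla_eA^d=-3dA^d\,u\zeta_e$, and $u\zeta_e$ is a term of type $(0,0,1,1,0)$. So every derivative of $A^d$ is $A^d$ times a sum of terms. Lemma \ref{l1} gives the first assertion.

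By the table, the exponent $j=s+\bar s$ never falls, and it rises exactly when $\xi$ is differentiated. The part of $E$ with $j=d_1+d_2$ is therefore found by treating $\xi$, $N$ and $H$ as parallel. With this convention (\ref{hess}) reads $\nabla\nabla(\zeta^2)=2H$, and
\[
\Box u^\nu=\nu(\nu+2)Nu^{\nu+2}-3\nu Nu^{\nu+2}=\nu(\nu-1)Nu^{\nu+2}.
\]
Thus $\Box^lA^d$ becomes a nonzero multiple of $A^dX^l=M^dN^lu^{3d+2l}$.

This is a negative power of $\zeta^2$ times a parallel factor. Its $m$th derivative is a nonzero multiple of $A^dX^lu^m\zeta_{e_1}\cdots\zeta_{e_m}$, plus tensors in which one or more pairs of gradients are replaced by $H$. The same holds for the conjugate factor. In the contraction of the two, $H$ produces only powers of $N$, while each factor $P$ uses one $\zeta_e$ and one $\bar\zeta_e$. So $P^m$ arises only from the two leading tensors, and every other contribution has a lower power of $P$. \hfill$\square$

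\medskip
\noindent\emph{Proof of Theorem \ref{t1}(b).} Let $\mu=M^jN^lZ^mu^pv^q$ be a monomial of ${\cal A}$. Since $3j\ge39$,
\[
\Big\lfloor\frac{p-18}2\Big\rfloor+\Big\lfloor\frac{q-18}2\Big\rfloor\ge\frac{3j+2l-38}{2}\ge l .
\]
We can therefore write $l=l_1+l_2$ with $l_1,l_2\ge0$, $p'=p-2l_1\ge18$ and $q'=q-2l_2\ge18$. Then
\[
\mu=\mu_0X^{l_1}\bar X^{l_2}Z^m,\qquad \mu_0=M^ju^{p'}v^{q'}\in{\cal A},\qquad p'+q'=3j .
\]
Put $C=1$, $\Theta$ or $\bar\Theta$ according as $p'\equiv0$, $2$ or $1\pmod3$. In the second case $p'\ge20$ and $q'\ge19$. In the third, $p'\ge19$ and $q'\ge20$. In every case $\mu_0=CA^{d_1}\bar A^{d_2}$ with integers $d_1,d_2\ge2$.

By Lemmas \ref{l2} and \ref{l3}, $CE$ is an invariant which lies in $\mu_0{\cal R}\subset{\cal A}$. It is a nonzero multiple of $\mu$ plus later monomials, and these all belong to ${\cal A}$. There are finitely many monomials of each weight. Induction, starting from the latest ones, gives $\mu\in{\cal I}$. \hfill$\square$

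\medskip
\noindent\emph{Proof of Theorem \ref{t1}(c) and (d).} Multiplication by $M^{13}u^{21}v^{18}$ embeds ${\cal R}_{n-13}$ in ${\cal A}_n$, and ${\cal A}_n\subset{\cal I}_n\subset{\cal R}_n$. This gives (c).

An invariant of positive weight contains only monomials with $j\ge1$. If ${\cal I}$ were generated in weights at most $n_0$, then every invariant of weight greater than $2n_0$ would contain only monomials with $j\ge3$. But the proof of Lemma \ref{l3} shows that $\Box^lI$ contains $A^2X^l$ for every $l$. This gives (d). \hfill$\square$

\subsection{The horizon}

\noindent\emph{Proof of Theorem \ref{t2}(a) and (c).} We have $S=72(T+\bar T)$. From (\ref{t}),
\[
{\rm tr}\,T=5M^2u^8N,\qquad T_{ef}T^{ef}=11M^4u^{16}N^2,\qquad
T_{ef}\bar T^{ef}=M^4u^8v^8(4P^2+7N^2).
\]
The unmixed products cancel on the left of (\ref{quartic}). What remains is $8\cdot72^2M^4\Sigma^{-8}(P^2-N^2)$, and $P^2-N^2=4\Delta a^2\sin^2\theta/\Sigma^2$. This proves (a).

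Next,
\[
I^4\bar D^3=M^{14}\Sigma^{-24}N^3,\quad
\nabla I\cdot\nabla\bar I=36M^4\Sigma^{-7}P,\quad
\nabla J\cdot\nabla\bar J=81M^6\Sigma^{-10}P .
\]
The left side of (\ref{exact}) is thus $M^{14}\Sigma^{-24}(N^3+P^3)$, and (\ref{NP}) gives (c). \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{t2}(b) and (d).} On the horizons of the family, $(M,r,y)$ ranges over a set with nonempty interior in $\mathbb R^3$. By the identity $u^2=X+A(1+w)$, the functions $A,X,w$ remain algebraically independent there. An invariant without derivatives is a polynomial in $A$ and $\bar A=Aw^3$. This proves (d).

For (b), collect the monomials of an invariant $f$ of weight $n$ as
\[
f=\sum_{j,\nu}M^ju^{2n+j-\nu}v^\nu\,\varphi_{j\nu}(N,P)
=\sum_{j,\nu}A^jX^{n-j}w^\nu\,\varphi_{j\nu}(1,P/N),
\]
where $\varphi_{j\nu}$ is homogeneous of degree $n-j$. A term contributes only to $j=s+\bar s$ and $\nu=\bar s+\bar h$. On the horizon $P=-N$. So if $f$ vanishes there, then
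\begin{equation}\label{test}
\varphi_{j\nu}(1,-1)=0\quad\mbox{for all }j,\nu .
\end{equation}
We show that for $n\le5$ this forces $f=0$. Sums of different weights need no separate treatment, since rescaling $(M,a,r)$ separates the weights.

Let $\Psi^{(k)}$ be the totally symmetrized $k$th derivative of the Weyl spinor. It has $k+4$ unprimed and $k$ primed indices, and it is a projection of $\nabla^kW$. In vacuum, every covariant derivative of the curvature is a polynomial in the $\Psi^{(k)}$, their conjugates and the $\epsilon$ spinors \cite{penrose}. Hence $f$ is a combination of complete contractions of these spinors, of weight $n$, with no trace inside a single factor. In such a contraction no factor has more indices of either kind than all the other factors together.

For $1\le n\le5$ this leaves, up to conjugation, only the following:
\begin{enumerate}
\item[(i)] contractions without derivatives;
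\item[(ii)] the square of $\Psi^{(n-2)}$;
\item[(iii)] three or four unbarred factors, each of order $k\le2$;
\item[(iv)] $\Psi^{(2)}\Psi^{(2)}\bar\Psi^{(0)}$, with $n=5$;
\item[(v)] two unbarred and two barred factors with two derivatives in all, with $n=5$.
\end{enumerate}
Indeed, a lone barred factor requires at least four derivatives on the others. With three factors this forces (iv), by the count of unprimed indices. With four factors it requires $n\ge6$.

Only (ii) and its conjugate contribute to $j=2$. By Lemma \ref{l1} the contribution of (ii) is a multiple of $A^2X^{n-2}$. The multiple is nonzero, because $\Box^{n-2}I$ contains this monomial. So (\ref{test}) excludes (ii) and its conjugate from $f$. It also excludes every $\varphi_{j\nu}$ of degree zero. Three cases remain.

\emph{Case $n=4$, $j=3$.} Only (iii) and its conjugate contribute, with $\bar h=0$ or $h=0$. Each $\varphi_{3\nu}$ is a multiple of $N$, and so vanishes by (\ref{test}).

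\emph{Case $n=5$, $j=3$.} Class (iii) gives a multiple of $N^2$ at $\nu=0$. Class (iv) contributes at $\nu=3$, and depends on $\bar F$ only linearly through the trace-free tensor $\bar F\otimes\bar F-\frac13\langle\bar F,\bar F\rangle\bar G$. In the notation of Lemma \ref{l1} it is a harmonic quadratic in $\bar x$, hence a multiple of $3P^2-N^2$. The conjugates occur at $\nu=13$ and $\nu=10$. Neither $N^2$ nor $3P^2-N^2$ vanishes at $(1,-1)$, so every $\varphi_{3\nu}$ is zero.

\emph{Case $n=5$, $j=4$.} By Lemma \ref{l1}, a term gives a multiple of $N$ if $\bar h$ is even and a multiple of $P$ if $\bar h$ is odd. With three factors, $\xi$ is differentiated exactly once, and this happens in the last derivative of some $\Psi^{(2)}$. With four factors it is never differentiated. The table gives these possibilities for $(\bar s,\bar h)$:
\[
\mbox{(iii): }(0,0),(1,1);\qquad \mbox{(iv): }(1,2),(2,3);\qquad \mbox{(v): }(2,4),(2,5),(2,6).
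\]
Conjugation sends $\nu$ to $14-\nu$. Thus $N$ occurs only for $\nu\in\{0,3,6,8,11,14\}$, and $P$ only for $\nu\in\{2,5,7,9,12\}$. These sets are disjoint, so (\ref{test}) makes every $\varphi_{4\nu}$ zero.

Hence $f=0$. \hfill$\square$

\subsection{Evaluation}

\noindent\emph{Proof of Theorem \ref{t3}(a).} We use point splitting on the frame bundle. Introduce indeterminates $e^i_a$ and the standard horizontal vector fields
\[
V_a=e^i_a\frac{\partial}{\partial x^i}-\Gamma^i_{jl}\,e^j_ae^l_b\frac{\partial}{\partial e^i_b}.
\]
For a covariant tensor $Y$ put $\hat Y_{a\dots b}=Y_{i\dots j}e^i_a\cdots e^j_b$. Then $V_c\hat Y_{a\dots b}=Y_{i\dots j;l}\,e^i_a\cdots e^j_be^l_c$. Take a second, primed copy of the variables $x$ and $e$, and ten further indeterminates $\eta^{ab}=\eta^{ba}$. Define scalar functions by
\[
\Phi_0=\eta^{ae}\eta^{bf}\eta^{cg}\eta^{dh}\hat R_{abcd}\hat R'_{efgh},\qquad
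\Phi_{k+1}=\eta^{ab}V_aV'_b\,\Phi_k .
\]
Each $V_a$ acts only on the unprimed factor, and each $V'_b$ only on the primed one. So the substitution $x'=x$, $e^i_a=e'^i_a=\delta^i_a$, $\eta^{ab}=g^{ab}(x)$ turns $\Phi_k$ into $K_k$.

Let $\rho(x)$ be a common denominator, over $\mathbb Z$, of the Christoffel symbols and the Riemann components. By induction, $(\rho(x)\rho(x'))^{2k+1}\Phi_k$ is an integer polynomial of degree $O(k)$ in a fixed number of variables. It therefore has polynomially many coefficients. Each step multiplies the sum of their absolute values by at most $O(k^2)$, so they have $O(k\log k)$ bits. The $k$ steps and the final substitution all take polynomial time. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem \ref{t3}(b).} We use interpolation and the loop form of the Potts model \cite{potts}. Remove the factor $M/r^3$ from the Schwarzschild curvature. As a map on two-index tensors, $R^{ab}{}_{cd}$ is then $4\Pi_1-2\Pi_2$. Here $\Pi_1$ and $\Pi_2$ are complementary projectors on bivectors, whose sum is the antisymmetrizer.

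Take a contraction pattern with $n$ four-index slots, and put the $s$th power of this map in every slot. The value is $\sum_{i=0}^n\gamma_i\,(4^i(-2)^{n-i})^s$, with $\gamma_i$ independent of $s$. The values for $s=1,\dots,n+1$ determine the $\gamma_i$ through a Vandermonde system. Their sum is the value with the antisymmetrizer in every slot. So we can evaluate any contraction of copies of $g_{ac}g_{bd}-g_{ad}g_{bc}$.

Read this tensor as a map from the index pair $(d,b)$ to the pair $(a,c)$. It equals $3\Pi-(1-\Pi)$, where $\Pi=\frac14g_{ac}g^{db}$ is the trace projector. A second interpolation of the same kind evaluates any pattern with $1-\Pi$ in every slot.

Take as pattern the medial graph of a connected plane graph with $\omega$ vertices. Arrange each slot so that the identity is the pairing for an absent edge and $4\Pi$ is the pairing for a present edge. A spanning subgraph with $b$ edges and $c$ components gives $2c+b-\omega$ index loops, each worth 4. The value of the pattern is therefore
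\[
\sum_{\rm subgraphs}(-\tfrac14)^{b}\,4^{2c+b-\omega}=4^{-\omega}\sum_{\rm subgraphs}(-1)^b\,16^{c}.
\]
The last sum is the number of proper 16-colourings of the graph. Computing this number for planar graphs is \#P-hard \cite{vertigan}. \hfill$\square$

\section{Future development}

Theorem \ref{t1} confines ${\cal I}_n$ between two explicit spaces whose dimensions differ by $O(n^2)$. It does not give $\dim{\cal I}_n$ exactly, and we do not claim that the constants 12 and 18 are best possible. The invariant (\ref{exact}) is optimal in its order of differentiation, but the least weight at which the axis can be avoided is not determined here. The challenge of Page and Shoom for general stationary axisymmetric spacetimes, and the analogue of Theorem \ref{t1} with charge or a cosmological constant, are also left open.

\end{document}
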